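\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\begin{document}

\title{Exact bounds on Barkhausen instabilities in films with labyrinthine domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barkhausen avalanches in out-of-plane ferromagnetic films scale only over a narrow range, whose ends have been traced by simulations to the wall width $\ell_w$ and to a dipolar length $\ell_d$. In the phase field model used for those simulations, we derive bounds that hold for every realization of the random field, and we find where this picture must be corrected. We prove a lower cutoff and show that the mode triggering an avalanche has a mean inverse wavenumber of at most $2\ell_d/\pi$. For $\ell_d<\pi\ell_w/2$, the width of the reversed region is at most of order $\ell_d/[1-(2\ell_d/\pi\ell_w)^2]$. Beyond this threshold stability alone gives no bound. There the cutoff for locally equilibrated states grows as $\ell_w\exp(\ell_d/3\ell_w)$ rather than as $\ell_d$, the constant $1/3$ being optimal, and wider avalanches require a stored energy that we bound from below.
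\end{abstract}

\maketitle

\section{Introduction}
A disordered ferromagnet responds to a slowly varying field by jumps, whose sizes $S$ follow a power law $P(S)\propto S^{-\tau}$ \cite{sethna}. The exponent $\tau$ identifies a universality class only if the scaling range is wide, so it is important to know what limits this range. For bulk soft magnets the answer comes from the theory of domain wall depinning, in which the cutoff is fixed by the demagnetizing field \cite{zapperi98,durin00}. In films with in-plane anisotropy, dipolar forces produce a crossover between two classes \cite{ryu,laurson}.

Much less is known for films with out-of-plane anisotropy, where the domains form labyrinths and the measured exponents disagree \cite{im,schwarz}. Benassi and Zapperi \cite{bz} simulated a disordered phase field model \cite{jagla} and concluded that scaling is confined between the wall width $\ell_w$ and a domain width $\ell_d$, which they estimated from a sinusoidal profile. This conclusion rests on numerical data at selected couplings, and the size of the nucleating droplets was left without a theory. Analytical work has concentrated on equilibrium in clean films. There the domain size grows exponentially with the inverse thickness \cite{kaplan}, as was later established rigorously for ground states \cite{kmn,muratov}, and dipolar forces destroy the spontaneous magnetization \cite{spivak,bck}. To our knowledge, no bound has been derived for the avalanches of the disordered film.

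Here we derive such bounds in the model of Ref.~\onlinecite{bz}. We use the fact that the random field drops out of the equation for the difference of two stationary states. The results therefore hold for any strength and distribution of the random field, at any applied field and for any sample size. We confirm the lower cutoff and show that $\ell_d$ always controls the onset of an avalanche. We then find the exact range of couplings in which stability limits the width of the whole avalanche, and the different length that takes over outside this range. Section II defines the model, Sec.~III contains the bounds and their derivation, and Sec.~IV compares them with the simulations and states their limits.

\section{Model}
The film is described by the out-of-plane magnetization $m(\br)$, taken constant across the thickness $d$. In the dimensionless units of Ref.~\onlinecite{bz} it evolves according to $\dot m=-\alpha\,\delta E/\delta m$, with
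\begin{equation}
E=\int d\br\Big[\frac{(\nabla m)^2}{2}+\frac{(m^2-1)^2}{4}-k_0\,m\Lambda m-hm\Big].
\label{energy}
\end{equation}
Here $h=(h_r+h_e)/\alpha$ contains the random field $h_r(\br)$ and the applied field $h_e$, and $k_0=\pi\gamma/\alpha$, where $\alpha$ measures the anisotropy and $\gamma\propto d$ the dipolar coupling. The operator
\begin{equation}
\Lambda m(\br)=\frac{1}{2\pi}\,\mathrm{PV}\!\int d\br'\,\frac{m(\br)-m(\br')}{|\br-\br'|^3}
\label{lambda}
\end{equation}
multiplies a Fourier component of wavevector $\bp$ by $p=|\bp|$. The local part of the dipolar field is included in the anisotropy, which we assume to remain out-of-plane. The two lengths of Ref.~\onlinecite{bz}, and a third one that will appear below, are
\begin{equation}
\ell_w=\sqrt2,\qquad \ell_d=\frac{\alpha}{\gamma}=\frac{\pi}{k_0},\qquad \ell_*=\ell_w\,e^{\ell_d/3\ell_w}.
\end{equation}
The film is either the plane or a periodic box of side $L$, in which case all functions are extended periodically.

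A stationary state solves $Tm+m^3-m=h$, where $T=-\nabla^2-2k_0\Lambda$ has Fourier symbol $p^2-2k_0p$. We take the states to be bounded and uniformly H\"older continuous, as they are in a periodic box even for white noise disorder. Adding $v$ to a stationary state changes the energy by
\begin{equation}
\delta E_m[v]=\int\Big[\frac12 v\mathcal L_m v+mv^3+\frac{v^4}{4}\Big],
\label{deltaE}
\end{equation}
where $\mathcal L_m=T+3m^2-1$. We call the state stable if $\mathcal L_m\ge0$.

Under an adiabatic ramp the film follows a stable state until the lowest eigenvalue of $\mathcal L_m$ vanishes, and then moves at fixed field to another stable state. An avalanche thus connects two stable states $m_1$ and $m_2$ with the same $h$. The same is true of an equilibrium avalanche, which is a jump of the ground state. The difference image $u=m_2-m_1$ obeys
\begin{equation}
(T+W-1)u=0,\quad W=m_1^2+m_1m_2+m_2^2\ge\frac{u^2}{4}.
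\label{diff}
\end{equation}
By elliptic regularity $u$ has two bounded derivatives. We write $U=\sup|u|$ for its amplitude. Throughout, $C$ and $c$ are positive numerical constants that may change from line to line. They depend neither on the couplings, nor on the fields, nor on $L$.

\section{Results}
\subsection{Instabilities and domain nucleation}
We first consider the mode that starts an avalanche. Let $m$ be any configuration of the infinite film, and let $\phi$ be a real, square integrable eigenfunction of $\mathcal L_m$ at the bottom $\epsilon_0$ of its spectrum. Brackets denote averages over $\bp$ with normalized weight $|\hat\phi(\bp)|^2$, and $\vartheta$ is the angle between $\bp$ and any fixed direction. \emph{Whatever the disorder,}
\begin{equation}
\Big\langle\frac{\sin^2\vartheta}{p}\Big\rangle\le\frac{\ell_d}{\pi},\qquad
\Big\langle\frac1p\Big\rangle\le\frac{2\ell_d}{\pi}.
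\label{sumrule}
\end{equation}
This applies to the soft mode at the onset, where $\epsilon_0=0$, and to the fastest growing mode at any later instant.

The derivation is that of an $f$-sum rule. We evaluate the nonnegative operator $\mathcal L_m-\epsilon_0$ on $\phi\cos(\bq\cdot\br)$ and on $\phi\sin(\bq\cdot\br)$, add the results, and subtract its vanishing value on $\phi$. The potential $3m^2-1-\epsilon_0$ cancels, leaving
\begin{equation}
k_0\big\langle|\bp+\bq|+|\bp-\bq|-2p\big\rangle\le q^2 .
\label{finiteq}
\end{equation}
This also holds in a periodic box for the allowed $\bq$. The quantity averaged is nonnegative and, divided by $q^2$, tends to $\sin^2\vartheta/p$ as $q\to0$. Fatou's lemma gives the first inequality in Eq.~(\ref{sumrule}), and adding two orthogonal directions gives the second. The limiting value $\ell_d/\pi$ is that of the plane wave with $p=k_0$ and $\vartheta=\pi/2$, which destabilizes the clean film \cite{garel}.

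Two shapes illustrate the bound. A droplet $\phi=e^{-r^2/2a^2}$ has $\langle1/p\rangle=\sqrt\pi a$, so its diameter at half height cannot exceed $0.85\,\ell_d$, however weak the disorder. This is consistent with the simulations, where the fully grown droplets have a diameter that follows $\ell_d$ \cite{bz}.

The displacement of a length $\xi$ of straight wall corresponds to $\phi=\psi(y/\xi)/\cosh^2(x/\ell_w)$. For a fixed smooth envelope $\psi$ and $\bq$ along $y$, the first average in Eq.~(\ref{sumrule}) is $\langle p_x^2/p^3\rangle=(3\ell_w/\pi)[\ln(\xi/\ell_w)+O(1)]$. Hence $\xi$ is at most of order $\ell_*$. For a purely elastic line, by contrast, the soft mode extends over the Larkin length, which diverges at weak disorder \cite{cao}.

\subsection{Avalanche amplitude and lower cutoff}
We now turn to the complete avalanche. As in Ref.~\onlinecite{bz}, its size $S$ is the area of a connected cluster $\Omega$ of the set $u>\theta$, with a threshold $\theta\ge0$. Clusters of $u<-\theta$ are treated in the same way. \emph{Every avalanche satisfies}
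\begin{equation}
U\le U_0\equiv2+Ck_0,
\label{amp}
\end{equation}
\emph{and every cluster that rises at least $U/2$ above the threshold has}
\begin{equation}
S\ge\frac{\pi}{4\lambda}\ge c\,\min(\ell_w,\ell_d)^2,\qquad\lambda\equiv2+(24k_0)^2 .
\label{lower}
\end{equation}
Some condition on the height is needed, since a peak that grazes the threshold gives an arbitrarily small cluster.

The main step is to control the dipolar field $\Lambda u$ without any upper bound on $W$, which is large at strong pinning centers. Let $K$ be the kernel of $(\lambda-\nabla^2)^{-1}$. It is positive, with $\int K=1/\lambda$ and $\int K^2=1/4\pi\lambda$. We set
\[
X=\sup K*|\nabla^2u|,\qquad Y=\sup K*|\Lambda u| .
\]
Kato's inequality \cite{kato}, $\nabla^2|u|\ge\mathrm{sgn}(u)\nabla^2u$, and Eq.~(\ref{diff}) give
\begin{equation}
(\lambda-\nabla^2)|u|+W|u|\le(1+\lambda)|u|+2k_0|\Lambda u| .
\label{kato}
\end{equation}
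Convolving with $K$, we find $K*(W|u|)\le(1+1/\lambda)U+2k_0Y$. Since $|\nabla^2u|\le W|u|+|u|+2k_0|\Lambda u|$ and $\lambda\ge2$, it follows that $X\le2U+4k_0Y$. We next use the representation
\[
\Lambda u=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\big(u-e^{t\nabla^2}u\big).
\]
The heat kernel is positive and normalized, so that $K*|u-e^{t\nabla^2}u|\le\min(tX,2U/\lambda)$. Integrating over $t$ yields
\[
Y^2\le\frac{8UX}{\pi\lambda}\le\frac{8U}{\pi\lambda}\,(2U+4k_0Y).
\]
As $k_0\le\sqrt\lambda/24$, this forces $Y\le3U/\sqrt\lambda$, and hence
\begin{equation}
2k_0Y\le\frac{6k_0}{\sqrt\lambda}\,U\le\frac U4 .
\label{Y}
\end{equation}

To obtain Eq.~(\ref{amp}), we insert $W\ge u^2/4$ in Eq.~(\ref{kato}), replace $(1+\lambda)|u|-|u|^3/4$ by its maximum, and convolve with $K$:
\[
\Big(1-\frac{6k_0}{\sqrt\lambda}\Big)U\le\frac4\lambda\Big(\frac{1+\lambda}{3}\Big)^{3/2}.
\]
The right side is $2+O(k_0^2)$ for small $k_0$ and $O(k_0)$ for large $k_0$, which proves the claim.

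To obtain Eq.~(\ref{lower}), we let $v=u-\theta$ in $\Omega$ and $v=0$ elsewhere, so that $\sigma=\sup v\ge U/2$. Since $u>0$ in $\Omega$, Kato's inequality now gives
\[
(\lambda-\nabla^2)v\le(U+\lambda\sigma)1_\Omega+2k_0|\Lambda u|,
\]
and $U+\lambda\sigma\le2\lambda\sigma$. We convolve with $K$ and use Eq.~(\ref{Y}) and the Cauchy--Schwarz inequality. The result is $\sigma\le2\lambda\sigma\sqrt{S/4\pi\lambda}+\sigma/2$, which is Eq.~(\ref{lower}).

The constant is much better if size is measured by the participation area $S_2=(\int u^2)^2/\int u^4$ of a localized avalanche in the plane. Equation (\ref{diff}) implies $\int uTu\le\int u^2$. Thus $\kappa^2=\int(\nabla u)^2/\int u^2$ obeys $\kappa^2-2k_0\kappa\le1$. The sharp Gagliardo--Nirenberg inequality \cite{weinstein} states that $S_2\kappa^2\ge5.85$, so
\begin{equation}
S_2\ge\frac{5.85}{\big(k_0+\sqrt{1+k_0^2}\,\big)^2}.
\end{equation}
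For $\alpha=3$ this gives $2.1$ at $\gamma=0.5$ and $1.5$ at $\gamma=0.7$, close to $\ell_w^2=2$.

\subsection{Avalanche width at strong dipolar coupling}
We measure the width of an avalanche by the largest disk in which the magnetization changes sign. \emph{Let $\ell_d<\pi\ell_w/2$. If two stable states satisfy $m_1\le0\le m_2$ throughout a disk of radius $R$, then}
\begin{equation}
R\le\frac{C\,\ell_d}{1-(2\ell_d/\pi\ell_w)^2}.
\label{strong}
\end{equation}
The reason is that stability requires a large amplitude of $m$, while the coexistence of two opposite states requires a small one.

The condition on the couplings reads $\nu\equiv k_0^2-2>0$. Let $\eta$ be a fixed smooth bump, rescaled to be supported in the disk and normalized by $\int\eta^2=1$. We test stability on $\psi=\eta e^{ik_0x}$. Since $p\ge p_x$, we have $\int\psi^*\Lambda\psi\ge k_0$, and thus $\int\psi^*T\psi\le C/R^2-k_0^2$. The conditions $\mathcal L_{m_i}\ge0$ then give
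\begin{equation}
s^2\equiv\frac12\int\eta^2(m_1^2+m_2^2)\ge1+\frac{\nu}{3}-\frac{C}{R^2}.
\label{slarge}
\end{equation}

Next we integrate Eq.~(\ref{diff}) against $\eta^2$. The signs of $m_1$ and $m_2$ imply $(W-1)u=\sum_i(|m_i|^3-|m_i|)$ in the disk. We average over $i$ and over $\br$ with weight $\eta^2$. By H\"older's inequality, the mean of $|m_i|^3$ is at least $s^3$ and the mean of $|m_i|$ is at most $s$. Therefore
\begin{equation}
2s(s^2-1)\le-\int u\,T(\eta^2)\le CU\Big(\frac1{R^2}+\frac{k_0}{R}\Big).
\label{ssmall}
\end{equation}
The last step follows by scaling, because $\Lambda(\eta^2)$ decays as $r^{-3}$ and is integrable.

If the last term in Eq.~(\ref{slarge}) exceeds $\nu/6$, then $\nu\le C/R^2$. Otherwise $s^2-1\ge\nu/6$ and $s^2\ge k_0^2/6$, while $U\le Ck_0$ by Eq.~(\ref{amp}), and we use Eq.~(\ref{ssmall}). In both cases $\nu\le C(R^{-2}+k_0/R)$. Since $\nu\le k_0^2$, this gives $R\le Ck_0/\nu$, which is Eq.~(\ref{strong}).

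The threshold is exact for pairs of stable states. If $\ell_d\ge\pi\ell_w/2$, the uniform states $m=\pm1$ at $h=0$ have a Hessian with symbol $p^2-2k_0p+2\ge0$. Both are stable, and they have opposite signs on the whole film.

\subsection{Avalanche width at weak dipolar coupling}
Beyond the threshold, a bound must involve more than linear stability. Let $\ell_d\ge\ell_w$, and consider any disk $B$ of radius $R\ge16\ell_w$, with $R\le L/2$ in a box. We set
\[
N=\ln\frac{R}{\ell_w},\qquad r_0=\frac RN,\qquad \rho=\frac{1}{2\pi R^2}\Big|\int_Bu\,\Big| .
\]
Thus $\rho$ is the net reversed fraction, equal to one when $m$ goes from $-1$ to $1$. Let $b\ge0$ be the largest energy that $m_1$ or $m_2$ can release by a change confined to a disk of radius $2r_0$ centered in $B$. \emph{For every avalanche, with no assumption on its shape or sign,}
\begin{equation}
\rho^2\le\frac{\ell_d}{3\ell_wN}+C\,\frac{\ln N}{N}+\frac{\ell_d\,b}{8\pi R}.
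\label{weak}
\end{equation}

We call the two states locally equilibrated if $b=0$, as is always the case for ground states. A fully reversed disk, $\rho\ge1$, must then satisfy
\begin{equation}
\ln\frac{R}{\ell_w}\le\frac{\ell_d}{3\ell_w}+C\ln\frac{2\ell_d}{\ell_w},
\label{cutoff}
\end{equation}
so that the cutoff is $\ell_*$, up to a power of $\ell_d/\ell_w$. Conversely, full reversal with $N\gg\ell_d/\ell_w$ requires a stored energy $b\ge[1-o(1)]\,8\pi R/\ell_d$.

The derivation rests on an exact identity for partial avalanches. Given a compactly supported Lipschitz function $f$, we perform the part $fu$ of the avalanche in $m_1$ and undo the same part in $m_2$. With primes denoting values at $\br'$,
\begin{align}
&\delta E_{m_1}[fu]+\delta E_{m_2}[-fu]\nonumber\\
&\quad=\int\Big[u^2(\nabla f)^2+\frac{u^4}{2}f^2(1-f)^2\Big]\nonumber\\
&\qquad-\frac{1}{2\ell_d}\iint\frac{uu'(f-f')^2}{|\br-\br'|^3}.
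\label{split}
\end{align}
The right side is the energy of a clean film with order parameter $f$, weighted by $u$. The disorder and the two states enter it only through the difference image.

To verify Eq.~(\ref{split}), we note that $(\mathcal L_{m_1}+\mathcal L_{m_2})/2=T+W-1+u^2/2$. By Eq.~(\ref{deltaE}) the left side is
\[
\int fu\,(T+W-1)fu+\int u^4\Big(\frac{f^2}{2}-f^3+\frac{f^4}{2}\Big).
\]
By Eq.~(\ref{diff}) the first integral equals $\int[fu\,T(fu)-f^2u\,Tu]$. We rewrite it as in the usual ground state representation \cite{frank}, integrating by parts and using Eq.~(\ref{lambda}) together with
\[
(fu-f'u')^2-(f^2u-f'^2u')(u-u')=uu'(f-f')^2 .
\]
This gives the gradient term and the double integral.

We now prove Eq.~(\ref{weak}). In the present range $U_0\le C$. Since $\rho\le U_0/2$, we may assume $\ell_d\le CN$, the claim being trivial otherwise. We choose a droplet of radius $r_0$,
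\[
f(\br)=\zeta(r/r_0)\,F(r_0-r),\qquad F(t)=\frac{1}{1+e^{-\beta t}},
\]
where $\beta=U_0/\sqrt2$ and $\zeta$ is a fixed smooth step, equal to one below $3/2$ and to zero above $2$. We have $dF/dt=\beta F(1-F)$ and $\int dt\,F^2(1-F)^2=1/6\beta$. Wherever the droplet is centered, the single integral in Eq.~(\ref{split}) is therefore at most
\begin{equation}
2\pi r_0\Big(\frac{U_0^2\beta}{6}+\frac{U_0^4}{12\beta}\Big)+C=\frac{\sqrt2\,\pi}{3}U_0^3r_0+C .
\label{cost}
\end{equation}

For the dipolar term we introduce
\[
\Psi(\bz)=\int d\br\,[f(\br+\bz)-f(\br)]^2,\qquad J(\bz)=\frac{\Psi(\bz)}{z^3}.
\]
We have $\Psi\le Cr_0z^2$ for $z\le1$ and $\Psi\le Cr_0^2$ for $z\ge r_0$. In between, $\Psi=4r_0z+O(z^2+r_0)$, because $f$ differs from the indicator function of a disk by $O(r_0)$ in $L^1$ norm. Hence
\begin{equation}
I\equiv\int J=8\pi r_0\,[N-\ln N+O(1)].
\label{I}
\end{equation}
The kernel $J$ is positive definite, since its Fourier transform is
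\[
\hat J(\bp)=\int\frac{d\bq}{2\pi}\,|\hat f(\bq)|^2\big(|\bp+\bq|+|\bp-\bq|-2p\big)\ge0 .
\]

We now integrate over all positions of the droplet center in $B$. Let $B_\pm$ be the concentric disks of radii $R\pm2r_0$. The integral of $(f-f')^2$ over the center lies between zero and $\Psi(\br-\br')$. It equals $\Psi$ if both points are in $B_-$, and it vanishes if both are outside $B_+$. The double integral in Eq.~(\ref{split}) thus becomes $\iint_{B\times B}uu'J$, with an error of at most $2U_0^2\Sigma$, where
\[
\Sigma=\int_{\br\in B_+}\int_{\br'\notin B_-}J(\br-\br').
\]
At fixed separation $\bz$, the points $\br$ that contribute to $\Sigma$ cover an area of at most $CR[r_0+\min(z,R)]$. The estimates on $\Psi$ then give
\[
\Sigma\le CR\,\big[r_0I+r_0^2(1+\ln N)\big]\le CR^2r_0 .
\]
Let $\bar u=\pm2\rho$ be the mean of $u$ over $B$. Positive definiteness, applied to $(u-\bar u)1_B$, yields
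\begin{align}
\iint_{B\times B}uu'J&\ge2\bar u\iint_{B\times B}uJ-\bar u^2\iint_{B\times B}J\nonumber\\
&\ge\pi R^2\,\bar u^2I-2U_0^2\Sigma .
\label{gain}
\end{align}
The mean of the double integral over the center is therefore at least $4\rho^2I-Cr_0$. In a box, the periodic images of the droplet change it by at most $Cr_0^4/L^3\le Cr_0$, so the same estimate holds.

By the definition of $b$, the left side of Eq.~(\ref{split}) is at least $-2b$. We average over the center, use Eqs.~(\ref{cost})--(\ref{gain}), and multiply by $\ell_d/16\pi r_0$:
\[
\rho^2(N-\ln N-C)\le\frac{\sqrt2}{48}U_0^3\ell_d+C+\frac{C\ell_d}{r_0}+\frac{\ell_db}{8\pi r_0}.
\]
Here $U_0^3\ell_d\le8\ell_d+C$ by Eq.~(\ref{amp}), $\ell_d/r_0\le CN^2e^{-N}\le C$, and $\rho\le C$. Dividing by $N$ gives Eq.~(\ref{weak}).

Finally we show that the constant $1/3$ cannot be lowered: \emph{for $k_0<\sqrt2-1$ and $1\le L\le c\,\ell_*$, the ground state of the clean box jumps from $m=-1$ to $m=1$ at $h=0$.} Asymptotic versions of this fact are known \cite{kmn,muratov}. We include a short proof by the same method, which combines the Modica--Mortola inequality with an interpolation estimate going back to Ref.~\onlinecite{dko}.

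Let $E_0$ be the first two terms of Eq.~(\ref{energy}) and let $\mathcal D[m]=\int m\Lambda m$. We write $m=\tilde m+e$, where $\tilde m$ is $m$ truncated to $[-1,1]$. Since $p^2/2+1\ge\sqrt2\,p$,
\begin{align*}
E_0[m]&\ge E_0[\tilde m]+\int\Big[\frac{(\nabla e)^2}{2}+e^2\Big]\ge E_0[\tilde m]+\sqrt2\,\mathcal D[e],\\
k_0\mathcal D[m]&\le k_0(1+k_0)\mathcal D[\tilde m]+(1+k_0)\mathcal D[e].
\end{align*}
It thus suffices to control $\mathcal D[\tilde m]$, which is given by
\[
4\pi\mathcal D[\tilde m]=\int\frac{d\bz}{z^3}\int d\br\,[\tilde m(\br+\bz)-\tilde m(\br)]^2 .
\]
The range $z\le1$ contributes at most $\pi\int(\nabla\tilde m)^2\le2\pi E_0[\tilde m]$. For $z>1$ we use $\Phi(t)=(t-t^3/3)/\sqrt2$, which satisfies $\int|\nabla\Phi(\tilde m)|\le E_0[\tilde m]$ and
\[
(t_1-t_2)^2\le3\sqrt2\,[\Phi(t_1)-\Phi(t_2)],\quad-1\le t_2\le t_1\le1 .
\]
The last inequality reduces to $t_1^2+t_1t_2+t_2^2+t_1-t_2\le3$, which holds at the corners of the triangle and hence, by convexity, inside it. A shift by $\bz$ changes $\Phi(\tilde m)$ by at most $\int|\bz\cdot\nabla\Phi|$ in $L^1$ norm and, by periodicity, by at most $L\int|\nabla\Phi|$. The range $z>1$ therefore contributes at most $3\sqrt2\,(4\ln L+2\pi)E_0[\tilde m]$. Altogether,
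\[
k_0(1+k_0)\mathcal D[\tilde m]\le\frac{3\ell_w\ln L+C}{\ell_d-\pi}\,E_0[\tilde m].
\]
The prefactor is below one for $L\le c\,\ell_*$, so $m=\pm1$ are the only ground states at $h=0$. The jump between them has $\rho=1$ and $b=0$ on a disk of radius $c\,\ell_*/2$. For weak dipolar coupling this exceeds any multiple of $\ell_d$.

\section{Discussion}
We have derived limits on Barkhausen avalanches in out-of-plane films that hold for each realization of the random field. They give the picture of Ref.~\onlinecite{bz} a precise range of validity. The lower cutoff and the bound on the triggering mode hold at all couplings. For $\ell_d<\pi\ell_w/2$, the length $\ell_d$ also limits the width of every avalanche along the hysteresis loop. At weak dipolar coupling it does not do so even in equilibrium, where the limit is $\ell_*$. This scale is known as the domain size of clean films \cite{kaplan,kmn,muratov}. What is new here is that it bounds the jumps between locally equilibrated states of a disordered film, and that no random field can increase its exponent.

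The gain of order $r_0\ln r_0$ from cutting a magnetized region is the mechanism proposed by Spivak and Kivelson against phase coexistence \cite{spivak}. It was made rigorous in Ref.~\onlinecite{bck} for the pure Ising model at zero field, using spin reversal symmetry. Equation (\ref{split}) takes the place of that symmetry. In particular, Eq.~(\ref{weak}) with $R=L/2$ shows that each jump of the ground state magnetization per unit area vanishes as $L\to\infty$, at any field and for any disorder.

Our results have two limitations. First, the upper bounds concern widths and filling fractions. They do not restrict the length of a thin branched avalanche, so they determine neither the upper cutoff of the area nor $\tau$. The simulations, in which one droplet can grow into a whole labyrinth \cite{bz}, suggest that no bound on the area can be independent of the disorder. Second, for $\ell_d>\pi\ell_w/2$ the states visited at zero temperature need not be locally equilibrated, and we have not estimated $b$ for them. The term in $b$ cannot be dropped, as the uniform states of Sec.~III\,C show. Consistently, coherent reversal of the clean film was reported in Ref.~\onlinecite{bz}.

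The couplings $\alpha=3$ and $\gamma=0.5$--$0.7$ of those simulations correspond to $\ell_d/\ell_w=4.2$--$3.0$, above the threshold. Across this interval the ratio $\ell_*/\ell_d$ changes by only $7\%$, so the linear and the exponential law can hardly be told apart. They differ by a factor of ten at $\ell_d=15\ell_w$. Since $\ell_d/\ell_w\propto1/d$, this suggests a test on a series of films of decreasing thickness, driven slowly enough to equilibrate locally. If the disorder is weak enough for the bound to be approached, the logarithm of the largest avalanche width should grow linearly with $1/d$. The opposite regime, Eq.~(\ref{strong}), could be reached by lowering the anisotropy, which widens the walls and leaves the physical value of $\ell_d$ unchanged.

\end{document}
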